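# Structure Theory for Maximally Superintegrable Systems of Arbitrary Order and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial closure of the symmetry algebra is known for several classes of second order superintegrable systems and for many individual systems of higher order. We prove it in general. Every classical maximally superintegrable system with analytic coefficients, of any dimension and order, has finitely many polynomial constants of the motion that close polynomially under the Poisson bracket and generate all the others rationally. If the system is real and some energy level has a compact component, then the algebra of *all* polynomial constants is finitely generated once a polynomial in the Hamiltonian is inverted. At generic energy it is then the coordinate ring of a variety with symplectic singularities.

## 1 Introduction

Consider a Hamiltonian
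$$\mathcal H=\sum g^{ij}(\mathbf x)p_ip_j+\sum u^i(\mathbf x)p_i+V(\mathbf x)$$
with analytic coefficients on a connected real or complex manifold of dimension $n\ge2$. The metric is nondegenerate, of any signature. Let $A$ be the complex algebra of constants of the motion that are analytic in $\mathbf x$ and polynomial in $\mathbf p$. We assume throughout that the system is *maximally superintegrable*, so that $A$ contains $2n-1$ functionally independent elements. Constants $F_1,\dots,F_r$ *close polynomially* if each $\{F_i,F_j\}$ is a polynomial in $F_1,\dots,F_r$ with constant coefficients.

Why such closure occurs is the basic question of the structure theory. For second order systems in 2D it was answered by Kalnins, Kress and Miller [12], by Daskaloyannis and Ypsilantis [4], and, for 1-parameter potentials, by Kalnins, Kress, Miller and Post [14]. The last paper calls for a theory that covers higher dimensions and higher orders. In 3D, closure holds for nondegenerate second order potentials on conformally flat spaces [12], but 3-parameter potentials already behave differently [13]. At higher order closure has mostly been established by computation, family by family; see [6, 7, 20, 23]. The strongest general result known to us is due to Matveev [19] (see also [2, Theorem 8.1]): the brackets are *algebraic* functions of $2n-1$ independent constants.

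Here we prove the following, with no hypothesis on dimension, order, separability, conformal flatness or the number of parameters in the potential.

* There are always constants $F_1=\mathcal H,F_2,\dots,F_r\in A$ that close polynomially and of which every element of $A$ is a rational function (Theorem 2).
* If $\mathcal H$ is real and some energy level has a compact component, then $A[1/c(\mathcal H)]$ is finitely generated for a nonzero polynomial $c$. For all but finitely many energies $e$, the variety $\operatorname{Spec}A/(\mathcal H-e)$ has symplectic singularities and finitely many symplectic leaves (Corollary 1).
* Without compactness, the second statement can fail only if there is a noncentral constant $f$ for which $\{f,\cdot\}$ is locally nilpotent (Theorem 3).

As an example, take $\mathcal H=p_1^2+p_2^2+k^2x_1^2+l^2x_2^2$ with coprime positive integers $k,l$. Put $z_1=p_1+ikx_1$ and $z_2=p_2+ilx_2$. The constants $\mathcal H$, $\mathcal L=z_1\bar z_1$, $F=z_1^l\bar z_2^k$ and $\bar F$ close polynomially and satisfy
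$$F\bar F=\mathcal L^l(\mathcal H-\mathcal L)^k .$$
At nonzero energy this surface has Kleinian singularities of types $A_{l-1}$ and $A_{k-1}$. Kleinian singularities are the symplectic singularities of dimension two, so this structure is typical of confining systems. For a free particle, on the other hand, $\{p_1,\cdot\}$ is locally nilpotent.

Our method is to study the poles of the Poisson bivector on birational models of the space of trajectories. The main step is a bound on these poles (Theorem 1). It is modelled on the extension theorem for differential forms of Kebekus and Schnell [17]. That theorem does not apply, because $A$ is not known to be Noetherian, and we use Kähler metrics of prescribed volume instead. Closure then follows from the results of Birkar, Cascini, Hacon and McKernan [1].

## 2 Background

Put $q=2n-1$ and let $\mathbb K$ be the fraction field of $A$. The leading part of a constant of order $d$ is a Killing tensor, and these tensors form a space of dimension at most $\frac1n\binom{n+d}{d+1}\binom{n+d-1}{d}$ [22]. So the constants of order at most $d$ form a space of dimension $O(d^q)$.

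As in [19], counting monomials shows that $\mathbb K$ has transcendence degree $q$. The same count bounds the number of elements of $A$ that are linearly independent over the field generated by $q$ independent constants. Hence $\mathbb K$ is a finitely generated field.

The general level of $\mathcal H$ in a complexified cotangent space is an irreducible quadric, so $\mathbb C(\mathcal H)$ is algebraically closed in $\mathbb K$. A central element $f$ satisfies $df\wedge d\mathcal H=0$. Therefore the Poisson center of $A$ is $\mathbb C[\mathcal H]$.

In local canonical coordinates $(t,\mathcal H,P_i,Q_i)$ the constants are functions of $\mathcal H,P,Q$. With the appropriate sign, the form $\Omega=\pm d\mathcal H\wedge\bigwedge_i(dP_i\wedge dQ_i)$ satisfies
$$d\mathcal H\wedge df_2\wedge\dots\wedge df_q=\operatorname{Pf}(\{f_i,f_j\})\,\Omega,\qquad f_i\in\mathbb K. \tag{1}$$
Thus $\Omega$ is a rational $q$-form of $\mathbb K$. Let $\Pi$ be the Poisson bivector of $\mathbb K$. The same coordinates show that the $(q-2)$-form $\eta=\Pi\lrcorner\,\Omega$ is closed.

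A *model* is a smooth projective variety with function field $\mathbb K$. A *place* $w$ is the order of vanishing along a prime divisor $E$ of some model; we identify $w$ with $E$. Choose $y_1,\dots,y_q\in\mathbb K$ such that $w(y_1)=1$ and $y_2,\dots,y_q$ restrict to independent functions on $E$. For a rational form or bivector $T$, let $w(T)$ be the least order of its coefficients in the frame $dy_i/y_i$ or $y_i\partial_{y_i}$. Then
$$w(\Pi)=\min_{f,g}\big(w(\{f,g\})-w(f)-w(g)\big). \tag{2}$$
We put
$$a(w)=w(\Omega),\qquad m(w)=\min\{w(\Pi),-a(w)\}.$$

A $\mathbb Q$-divisor $D$ on a model is regarded as a function on places, with $D(w)$ the coefficient of its pullback. Inequalities between such functions hold at all places unless we say otherwise. We always take $K_Y=\operatorname{div}_Y\Omega$. The log discrepancy of $w$ over $Y$ is $|w|_Y=a(w)-K_Y(w)\ge1$, with equality only for divisors on $Y$. Each divisor $D$ on $Y$ satisfies $|D(w)|\le C|w|_Y$ for some $C$.

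For a nonzero finite-dimensional space $W\subset\mathbb K$ put
$$[W](w)=\max_{0\ne f\in W}(-w(f)).$$
Nonnegative rational multiples of such functions will be called *mobile*. They are semiample $\mathbb Q$-divisors on suitable models. Sums and maxima of mobile functions are mobile. By clearing denominators, every model carries a very ample divisor $[W]$ with $W\subset A$.

**Lemma 1.**

(a) *The order in the momenta is a positive multiple of $-\nu$ for a place $\nu$, and $m(\nu)\ge1$.*

(b) *There are a set $\mathcal S$ and a finite set $\mathcal S'$ of places such that*
$$A=\{f\in\mathbb K:\ u(f)\ge0\text{ for all }u\in\mathcal S\cup\mathcal S'\}.$$
*On $\mathcal S$ we have $a=1$ and $\Pi$ is regular. On $\mathcal S'$ we have $m\ge0$.*

(c) *The set of prime divisors of any model differs from $\mathcal S$ by a finite set.*

(d) *Put $A_d=\{f\in A:\nu(f)\ge-d\}$. Then $b=\sup_d[A_d]/d$ is finite at every place.*

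*Proof.* Complexify near a point $\mathbf x_0$ and compactify the fibers to $\mathbb P^n$. Suppose that the order along a hypersurface $\Sigma$ of this phase space is nontrivial on $\mathbb K$. On a model, take a generator of the canonical bundle at the generic point of the center of this valuation. Its pullback to phase space has finite, nonnegative order along $\Sigma$. Blowing up a center of codimension at least two lowers that order. So the center eventually becomes a divisor, and the valuation is $k w$ for a place $w$ and an integer $k\ge1$. The pullback of $\Omega$ has order at least $ka(w)-1$ along $\Sigma$.

(a) Take for $\Sigma$ the hyperplane at infinity. The bracket lowers the order in the momenta, so $\nu(\Pi)\ge1$. Equation (1) with $f_i=y_i$ gives $a(\nu)\le\nu(\mathcal H)-(n-1)\le-1$.

(b) Let $\mathcal O$ be the ring of analytic germs at $\mathbf x_0$. We claim that $A=\mathbb K\cap\mathcal O[\mathbf p]$. By analytic continuation, an element of the right side is near any point of the form $P/h$ in lowest terms, with $P$ polynomial in $\mathbf p$ and $h=h(\mathbf x)$. Since it is a constant of the motion, $h$ divides $\{\mathcal H,h\}$. Hence $h$ divides all $\partial_ih$ and is a unit. This proves the claim.

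Since $\mathcal O[\mathbf p]$ is factorial, $A$ is a Krull domain, and the valuations $u$ of its height one primes come from hypersurfaces $\Sigma$. The pullback of $\Omega$ is the Liouville volume contracted with the Hamiltonian vector field, and this vanishes on no hypersurface. So $a(u)\le1$. Let $\mathcal S$ consist of the $u$ with $a(u)=1$, and $\mathcal S'$ of the others.

The local ring of each $u$ is a localization of $A$, so $\Pi$ is regular at $u$. If $u\in\mathcal S'$, then $\Omega$ has a pole along $u$. Regular Hamiltonian fields preserve $\Omega$, so they are tangent to this divisor, and $u(\Pi)\ge0$.

Take an affine open set of a model $Y$ on which $\Omega$ has no zero or pole. All but finitely many $u$ are centered on it, and these satisfy $|u|_Y=a(u)\le1$. So they are divisors on $Y$ and lie in $\mathcal S$. This proves that $\mathcal S'$ is finite, and also half of (c).

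(c) Call a model *adapted* if $\nu$ and all members of $\mathcal S\cup\mathcal S'$ are divisors on it. Suppose that an adapted model has infinitely many other prime divisors. Then some integral combination $D$ of them is numerically trivial and has a positive coefficient. By Kodaira vanishing and Castelnuovo–Mumford regularity, there is a divisor $D'$ such that $D'+sD$ is base point free for all $s\in\mathbb N$. Choose $0\ne g\in A$ with $u(g)\ge D'(u)$ on $\mathcal S\cup\mathcal S'$. The spaces $gH^0(D'+sD)$ all lie in one finite-dimensional space $A_d$, yet their pole orders are unbounded. This is impossible.

(d) Let $L=[W]$ be very ample on $Y$, with $W\subset A_{d_1}$. Let $M=[A_d]/d$ with $d$ divisible by $d_1$. Then $M\ge0$ and $M\ge L/d_1$. The growth bound gives $M^q\le C$, so
$$C\ge M\cdot(L/d_1)^{q-1}=\sum_{E\subset Y}M(E)\,\big(E\cdot(L/d_1)^{q-1}\big).$$
This bounds each $M(E)$ independently of $d$. ∎

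Note that $b\ge0$, that $b(\nu)=1$, and that $b=0$ on $\mathcal S\cup\mathcal S'$. By (c) and (d), $b(w)\le C|w|_Y$ for each model $Y$.

## 3 Review of known results

We use the standard facts on vanishing theorems, multiplier ideals and volumes in [18], and on plurisubharmonic (psh) functions in [9]. We also need the following theorems.

**(R1) Adjoint divisors** [1, Theorems D and 1.2]. Let $Y$ be smooth and projective over an affine variety. Let $\Delta$ be a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1)$, and let $M$ be a semiample $\mathbb Q$-divisor. If $K_Y+\Delta+M$ is relatively big, its section ring is finitely generated. If $Y$ is projective, $M$ is big, $t>0$ is real and $K_Y+\Delta+tM$ is pseudoeffective, then this divisor is $\mathbb R$-linearly equivalent to an effective one.

If a big divisor on a projective variety has a finitely generated section ring, then on a suitable model it is $P+F$. Here $P$ is semiample and carries all sections of sufficiently divisible multiples, $F\ge0$, and $F\cdot P^{q-1}=0$.

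**(R2) Differentiability of the volume** [3]. Let $D$ be a big $\mathbb Q$-divisor on a model $Y$, and put $M_d=[H^0(dD)]/d$. As $d$ becomes divisible, $M_d^q\to\operatorname{vol}D$, and the pushforwards of $M_d^{q-1}$ converge to a curve class $\gamma$ on $Y$. If $\alpha\le D$ is nef on some model and $N$ is nef on $Y$, then $N\cdot\alpha^{q-1}\le N\cdot\gamma$. For every divisor $N$ on $Y$,
$$\operatorname{vol}(D+\varepsilon N)=\operatorname{vol}D+q\varepsilon\,N\cdot\gamma+o(\varepsilon).$$

**(R3) Prescribed volume.** Let $(Y,\omega_*)$ be compact Kähler of dimension $q$. Let $\mu$ be a probability measure equal to $|s|^{2k}$ times a smooth positive volume form, where $s$ is a holomorphic section of a Hermitian line bundle and $k\ge0$. By Yau [24], the equation
$$(\omega_*+dd^cu)^q=\Big(\int\omega_*^q\Big)\mu,\qquad \sup u=0,$$
has an $\omega_*$-psh solution that is smooth off $\{s=0\}$, with $dd^cu$ bounded.

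Suppose that a probability measure $\mu_0$ satisfies $\int e^{-\kappa(v-\sup v)}d\mu_0\le C$ for all $\omega_*$-psh $v$, and that $\|d\mu/d\mu_0\|_{L^2(\mu_0)}\le C$. Then $\sup|u|$ is bounded in terms of $q,\kappa,C$ alone. This is the form of Kołodziej's estimate given in [5, Theorem A].

**(R4) Symplectic singularities.** A normal variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities [21]. This means that the form extends regularly to a resolution. Such a variety has finitely many symplectic leaves [16].

## 4 Filtrations of the symmetry algebra

We need some subfiltrations of $(A_d)$. Let $\mathcal T$ be a finite set of places, disjoint from $\mathcal S$ and containing $\nu$ and $\mathcal S'$. Let $\rho:\mathcal T\to\mathbb Q$ satisfy $\rho\le\min(m,b)$. Put
$$B_d=\{f\in\mathbb K:\ w(f)\ge0\text{ on }\mathcal S,\ \ w(f)\ge-d\rho(w)\text{ on }\mathcal T\}\subset A_d,\qquad \beta=\sup_d[B_d]/d\le b.$$
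We call $(B_d)$ *admissible* if the ratios of elements of some $B_d$ generate $\mathbb K$. The *basic* case is $\mathcal T=\{\nu\}\cup\mathcal S'$ and $\rho=b$, where $B_d=A_d$ and $\beta=b$.

In this section and the next, $(B_d)$ is admissible. Directly from the definition, for $N$ mobile and $t\ge0$ rational,
$$N\le0\text{ on }\mathcal S\ \text{ and }\ N\le t\rho\text{ on }\mathcal T\quad\Longrightarrow\quad N\le t\beta. \tag{3}$$

**Lemma 2.** *Let $L=[W]$ be very ample on a model $Y_1$, with $W\subset B_{d_1}$, and put $c=(q+1)d_1-1$. For $d>c$,*
$$d\beta-[B_d]\le c\beta-K_{Y_1}-(q+1)L.$$

*Proof.* Let $j=d-c$. Let $\mathfrak a$ be the fractional ideal on $Y_1$ generated by a nonzero $B_r$, and put $M=(j/r)[B_r]$. Take a log resolution $Y\to Y_1$ of $\mathfrak a$ on which all places of $\mathcal S\cup\mathcal T$ are divisors. The direct image of $K_Y+\lceil M\rceil+(q+1)L$ is
$$\mathcal O(K_{Y_1}+(q+1)L)\otimes\mathcal J(\mathfrak a^{j/r}).$$
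It is globally generated, by Nadel vanishing and Castelnuovo–Mumford regularity.

Its sections satisfy $-w(f)<(a+M+(q+1)L)(w)$ on $\mathcal S\cup\mathcal T$. The right side is at most $1$ on $\mathcal S$ and at most $d\rho$ on $\mathcal T$, so the sections lie in $B_d$. Subadditivity gives $\mathfrak a^j\subset\mathcal J(\mathfrak a^{j/r})^r$. Hence $[B_d]\ge K_{Y_1}+(q+1)L+M$. Now take the supremum over $r$. ∎

Fix a model $Y_1$ on which all places of $\mathcal S\cup\mathcal T$ are divisors. Fix $L$ as in Lemma 2 and put $L_1=L/d_1$. Let $D_*$ be a $\mathbb Q$-divisor on $Y_1$ with coefficient $0$ on $\mathcal S$, $\rho$ on $\mathcal T$, and at least $\beta$ on the remaining prime divisors. Then $H^0(\lfloor dD_*\rfloor)=B_d$ and $\beta\le D_*$.

On any model $Y$, let $Z_Y$ be the divisor of poles minus zeros of $\Pi$ as a section of $\Lambda^2T_Y$. Choose an effective divisor
$$G=L_1+r^{-1}\operatorname{div}g$$
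on $Y_1$ whose support contains that of $L$, all prime divisors outside $\mathcal S$, and all zeros and poles of $\Pi$. Put $U=Y_1\setminus\operatorname{supp}G$.

The next lemma approximates $\beta$ by semiample divisors against which the excess poles of $\Pi$ have small degree.

**Lemma 3.** *Let $M\le\beta$ be mobile. For large $s$ there is a model $Y_s$, obtained from $Y_1$ by blowing up outside $U$, with a semiample divisor $\alpha_s\le\beta$ and an effective divisor $X_s\ge Z_{Y_s}+\alpha_s$, both supported outside $U$, such that:*

(a) *for each $\delta\in(0,1]$ and all large $s$, $\ \alpha_s\ge(1-\delta)M+\delta(L_1-G/2)$;*

(b) *$X_s\cdot\alpha_s^{q-1}\to0$;*

(c) *$X_s(E)\le CG(E)$ for every prime divisor $E\subset Y_s$ with $E\cdot\alpha_s^{q-1}>0$, where $C$ is independent of $s$.*

*Proof.* Put $v=\operatorname{vol}D_*$ and let $\gamma$ be the class given by (R2) for $D_*$. By Lemma 2 and (R2), we can choose $M_s=[B_d]/d$, with $d$ increasingly divisible, so that
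$$M_s\ge\max(M,L_1),\qquad s(\beta-M_s)\le G,\qquad s(v-M_s^q)\to0.$$
Use (R1) to write $K_{Y_s}+sM_s=P_s+F_s$, and put $\alpha_s=P_s/(s-1)$.

Since $a\le-\rho$ on $\mathcal T$, (3) gives $\alpha_s\le\beta$. If $K_{Y_1}+c'L_1$ is ample, then
$$P_s\ge(s-c')M_s+K_{Y_1}+c'L_1, \tag{4}$$
because the right side is mobile and at most $K_{Y_s}+sM_s$. This implies (a).

Both $M_s$ and $P_s$ lie between divisors on $Y_1$ supported outside $U$, so no blowing up over $U$ is needed. From (4) and (R2) we also get $\alpha_s^q\to v$, and $N\cdot\alpha_s^{q-1}\to N\cdot\gamma$ for every divisor $N$ on $Y_1$.

Let $\Lambda=K_{Y_s}-K_{Y_1}\ge0$. A regular bivector is a regular $(q-2)$-form divided by a local volume form, so $Z_{Y_s}\le Z_{Y_1}+\Lambda$. We may therefore take
$$X_s=\Lambda+X_0,\qquad X_0=(Z_{Y_1}+D_*)^+ .$$
Since $\rho(w)\le w(\Pi)$ on $\mathcal T$, the divisor $X_0$ has no component in $\mathcal S\cup\mathcal T$. Adding $\varepsilon X_0$ to $D_*$ thus creates no new sections, and $X_0\cdot\gamma=0$ by (R2).

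Next, $F_s\cdot P_s^{q-1}=0$ and the Khovanskii–Teissier inequality give
$$\Lambda\cdot\alpha_s^{q-1}=(P_s-sM_s-K_{Y_1})\cdot\alpha_s^{q-1}\le(\alpha_s^q)^{1-1/q}\big[(P_s^q)^{1/q}-s(M_s^q)^{1/q}\big]-K_{Y_1}\cdot\alpha_s^{q-1}.$$
By (R2),
$$(P_s^q)^{1/q}\le\operatorname{vol}(sD_*+K_{Y_1})^{1/q}=sv^{1/q}+v^{1/q-1}K_{Y_1}\cdot\gamma+o(1).$$
Hence $\Lambda\cdot\alpha_s^{q-1}\to0$, which proves (b).

Finally, if $E\cdot\alpha_s^{q-1}>0$ then $F_s(E)=0$. At such $E$ we have
$$\Lambda\le s(\beta-M_s)-\beta-K_{Y_1}\le G-L_1-K_{Y_1}\le CG.$$
Also $X_0\le CG$. This proves (c). ∎

## 5 The poles of the Poisson bivector

Let $dd^c=\frac i{2\pi}\partial\bar\partial$ and $|\Omega|^2=i^{q^2}\Omega\wedge\bar\Omega$. For a semipositive $(1,1)$-form $\theta$, write $|\Pi|_\theta$ for the induced seminorm of $\Pi$.

Let $D$ be a $\mathbb Q$-divisor supported outside $U$. A *potential* of $D$ is a function on $U$ that becomes locally smooth on the model after adding $\log|z_D|^2$, where $z_D$ is a local equation of $D$. A function has *growth at most $D$* if it is bounded above by a potential of $D$.

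Fix a potential $\ell\ge0$ of $G$ such that $\omega_0=dd^c\ell$ is Kähler on $Y_1$. The function $\varphi_0=r^{-1}\log|g|^2$ is pluriharmonic on $U$ and is a potential of $L_1-G$. For a mobile function $N=c[W]$ put $\varphi_N=c\log\sum|f_i|^2$, where $(f_i)$ is a basis of $W$.

**Lemma 4.** *Let $M$ be mobile, with $L_1\le M\le\beta$. There are smooth strictly psh functions $\varphi^s$ on $U$, and a constant $C$, such that:*

(a) *for each $\delta\in(0,1]$ and all large $s$, $\ \varphi^s\ge(1-\delta)\varphi_M+\delta(\varphi_0+\ell/2)-C_\delta$;*

(b) *$\varphi^s\le C(1+\ell)$, and $\varphi^s$ has growth at most $\alpha_s+G/s$;*

(c) *for every compact $\mathcal K\subset U$,*
$$\int_{\mathcal K}\big(e^{\varphi^s}|\Pi|^2_{dd^c\varphi^s}-C\big)_+\,|\Omega|^2\longrightarrow0 .$$

*Proof.* Take $Y=Y_s$ from Lemma 3 and an effective ample divisor $H_s$ on $Y$ supported outside $U$. Put $\alpha=\alpha_s+\varepsilon H_s$, with $\varepsilon>0$ rational and $\varepsilon H_s\le G/s$. Constants denoted by $C$ are independent of $s$ and $\varepsilon$. Note that $\alpha^q\ge(L_1/2)^q$.

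*Step 1: a reference metric.* Fix balls $O'\Subset O\Subset U$. Let $\mathcal P$ be the set of psh functions on $U$ of growth at most $\alpha$. We have $\alpha\le C_0G$ with $C_0$ fixed, so $\chi-C_0\ell$ is $C_0\omega_0$-psh on $Y_1$ for every $\chi\in\mathcal P$. Compactness of such functions and Skoda's uniform integrability theorem give a fixed $\kappa>0$ with
$$\chi\le\sup_{O'}\chi+C_0\ell+C,\qquad\int e^{-\kappa(\chi-C_0\ell-\sup_O\chi)}\omega_0^q\le C. \tag{5}$$

Regularize from above the upper envelope of $\{\chi\in\mathcal P:\chi\le0\text{ on }O\}$. Since $\alpha$ is ample, this gives a potential $\varphi_*$ of $\alpha$ such that $\omega_*=dd^c\varphi_*$ is Kähler on $Y$, $\varphi_*\le1$ on $O'$, and
$$\varphi_*\ge\chi-\sup_O\chi\quad\text{for all }\chi\in\mathcal P.$$
By Lemma 3(a) and (5), $\varphi_*$ satisfies (a) and (b). If $\sup(\chi-\varphi_*)=0$, then $\sup_O\chi\ge0$, so (5) gives $\int e^{-\kappa(\chi-\varphi_*)}\omega_0^q\le C$. Thus (R3) applies uniformly, with $\mu_0$ proportional to $\omega_0^q$.

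*Step 2: the volume form.* Fix an integer $t_0>0$ with $t_0G/2+K_{Y_1}\ge0$. Let $\mu$ be the probability measure proportional to
$$e^{-t_0(\varphi_*-\varphi_0)}|\Omega|^2 .$$
It has the form required in (R3). Moreover $\mu\le C\omega_0^q$, and on each compact subset of $U$ it is uniformly comparable to $|\Omega|^2$.

Let $h>0$ be smooth on $Y$, with $\int h\,d\mu=1$ and $\|h\|_{L^2(\mu)}\le2$. By (R3) there is a smooth psh function $\varphi_h$ on $U$ with
$$(dd^c\varphi_h)^q=(\alpha^q)\,h\mu,\qquad|\varphi_h-\varphi_*|\le C.$$
Let $\varphi$ be the solution for $h=1$. Put $\omega=dd^c\varphi$, which is a bounded form on $Y$, and $\Delta_\omega=\operatorname{tr}_\omega dd^c$. The function $\Theta=\varphi-\varphi_0+C$ satisfies $\Delta_\omega\Theta=q$ and $\ell/2\le\Theta\le C(1+\ell)$.

*Step 3: a mean value inequality.* Suppose that $v$ is smooth on $U$, that $\Delta_\omega v\ge-c$ and $\int v_+d\mu\le c$, and that $v$ has growth at most an effective divisor $X$. We claim that
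$$\mu\big(v>C(c)\big)\le X\cdot\alpha^{q-1}. \tag{6}$$
The use of an auxiliary Monge–Ampère equation here follows [8, 11], and the smoothing along $X$ follows [10].

Put $\Phi=X\cdot\alpha^{q-1}$ and $\zeta(\tau)=\mu(v>\tau)$. Let $\xi$ be a potential of $X$, let $kX$ be integral, and set $\xi_R=k^{-1}\log(1+e^{k\xi-R})$. The form $dd^c\xi_R$ extends smoothly to $Y$ and represents $X$. Its negative part is bounded uniformly in $R$ and tends to zero on $U$. Since $\omega$ is bounded on $Y$,
$$\limsup_{R\to\infty}\int|\Delta_\omega\xi_R|\,d\mu\le C\Phi.$$

The functions $v_R=v-\xi_R-\Theta/R$ increase to $v$, and $(v_R-\tau)_+$ has compact support in $\{v>\tau\}$. Let $\chi_0$ be a cutoff function supported in $\{v>\tau\}$ and equal to $1$ on that compact set. Take $h$ proportional to $1+\zeta(\tau)^{-1/2}\chi_0$, and let $u$ be $\varphi_h-\varphi$ shifted so that $-C\le u\le0$.

The arithmetic–geometric mean inequality gives $\Delta_\omega u\ge q(h^{1/q}-1)$. So if $0<\zeta(\tau)\le\zeta_0$, a small fixed number, then
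$$\frac{1}{C\zeta(\tau)^{1/2q}}\int(v_R-\tau)_+d\mu\le\int u\,\Delta_\omega(v_R-\tau)_+\,d\mu\le C\Big((c+q/R)\zeta(\tau)+\int|\Delta_\omega\xi_R|\,d\mu\Big).$$
Letting $R\to\infty$, we obtain for all $x>0$
$$x\,\zeta(\tau+x)\le C'(c)\,\zeta(\tau)^{1/2q}\big(\zeta(\tau)+\Phi\big).$$
We have $\zeta(\tau)\le\zeta_0$ for $\tau\ge c/\zeta_0$. As long as $\zeta(\tau)>\Phi$, a step $x=4C'(c)\zeta(\tau)^{1/2q}$ halves $\zeta$. These steps have a bounded sum, which proves (6).

*Step 4: the Bochner formula.* On $U$ we have $\operatorname{Ric}\omega=t_0\omega_*\ge0$. The mean curvature of $\Lambda^2T_U$ has as eigenvalues the sums of two Ricci eigenvalues. Hence $\Delta_\omega\log|\Pi|_\omega^2\ge-t_0\Delta_\omega\varphi_*$, and
$$v=\log|\Pi|^2_\omega+\varphi+t_0(\varphi_*-\varphi)$$
satisfies $\Delta_\omega v\ge-t_0q$. Also $v\le2\log\operatorname{tr}_{\omega_0}\omega+C(1+\ell)$ and $\int\omega\wedge\omega_0^{q-1}\le C$, so $\int v_+d\mu\le C$. Since $\omega$ is bounded on $Y$, the function $v$ has growth at most $X_s+\varepsilon H_s$.

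We apply (6) three times, with $s$ fixed and $\varepsilon\to0$.

1. For $v$ itself, we get $\mu(v>C)\le X_s\cdot\alpha_s^{q-1}+o(1)$.
2. For $v-C_1\Theta$, with $C_1$ large and fixed, we can take $X=(X_s-C_1G/2)^++\varepsilon H_s$. Lemma 3(c) gives $\mu(v>C+C_1\Theta)=o(1)$.
3. For $v-C_s\Theta$, with $C_s$ large but independent of $\varepsilon$, we can take $X=0$. So $v$ is locally bounded above, uniformly in $\varepsilon$.

Together these give, for each compact $\mathcal K\subset U$,
$$\limsup_{\varepsilon\to0}\int_{\mathcal K}(e^v-C)_+|\Omega|^2\le C_{\mathcal K}\;X_s\cdot\alpha_s^{q-1}.$$
The right side tends to zero as $s\to\infty$, by Lemma 3(b). Since $|\varphi-\varphi_*|\le C$, a diagonal choice $\varepsilon=\varepsilon(s)$ gives the required functions $\varphi^s=\varphi$. ∎

**Theorem 1.** *Let $t\ge1$ be rational. Let $M$ and $N$ be mobile, with $M\le\beta$, $N\le a+tM$, and $N\le0$ on $\mathcal S$. Then $N\le(t-1)\beta$, and at every place $w$*
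$$m(w)\ge N(w)-a(w)-(t-1)\beta(w).$$

*Proof.* The first assertion follows from (3), and it gives the stated bound for $-a(w)$. It remains to bound $w(\Pi)$. Enlarging $M$, we may assume that $M\ge L_1$ and $N\le(t-1)M$. Take $\varphi^s$ from Lemma 4.

Write the coordinates at $w$ as $y_i=f_i/f_0$ with $f_i\in A$. For $0<\delta<1$ define psh functions on $U$ by
$$\psi_w=\log|f_0f_1|^2+\log\Big(|f_0|^2+|f_0|^{2-2\delta}|f_1|^{2\delta}+\sum_{i\ge2}|f_i|^2\Big),$$
$$\psi=(1-\delta)\varphi_N+\delta(t-1+t_1)\varphi_0+\delta\psi_w .$$
They are smooth where finite. We choose $t_1$ large, independently of $\delta$, so that
$$\psi_w-t_1\ell/2\le C-\ell,\qquad e^{\psi_w-\varphi_0-t_1\ell/2}|\Omega|^2\le C\omega_0^q.$$

Put $t'=t-1+\delta t_1$ and $\sigma=\psi-t'\varphi^s$. From now on constants may depend on $\delta$. For large $s$, Lemma 4(a) gives $\sigma\le C-\delta\ell$ and
$$e^{\sigma-\varphi^s}\le CJ,\qquad J=\big(e^{\varphi_N-t\varphi_M}\big)^{1-\delta}\big(e^{\psi_w-\varphi_0-t_1\ell/2}\big)^{\delta}.$$
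The function $J$ is continuous on $U$. Since $N\le a+tM$, the measure $e^{\varphi_N-t\varphi_M}|\Omega|^2$ has at most logarithmic poles on a log resolution. Hence $\int_UJ|\Omega|^2<\infty$.

The form $T=i^{(q-2)^2}\eta\wedge\bar\eta$ is closed and positive, and $\theta^2\wedge T=c_q|\Pi|_\theta^2|\Omega|^2$ for semipositive $\theta$. Choose a smooth nondecreasing function $\vartheta(x)\le e^x$ that vanishes for $x\le-R$ and equals $e^x$ for $x\ge1-R$. The support of $\vartheta(\sigma)$ avoids the poles of $\psi$ and lies in a compact set $\mathcal K_R\subset U$ independent of $s$.

With $\theta=dd^c\psi+t'dd^c\varphi^s$, Stokes' theorem gives
$$\int\vartheta(\sigma)\,dd^c\sigma\wedge\theta\wedge T=-\int\vartheta'(\sigma)\,d\sigma\wedge d^c\sigma\wedge\theta\wedge T\le0.$$
Therefore
$$\int\vartheta(\sigma)|\Pi|^2_{dd^c\psi}|\Omega|^2\le t'^2\int\vartheta(\sigma)|\Pi|^2_{dd^c\varphi^s}|\Omega|^2\le C\int_{\mathcal K_R}Je^{\varphi^s}|\Pi|^2_{dd^c\varphi^s}|\Omega|^2. \tag{7}$$
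By Lemma 4(c), the upper limit of the right side as $s\to\infty$ is bounded independently of $R$.

Take a small polydisc about a general point of the divisor $w$, whose part $y_1\ne0$ lies in $U$. Lemma 4(b) and the maximum principle give there
$$\varphi^s\le-(\beta(w)+\delta)\log|y_1|^2+C$$
for large $s$. On the same polydisc,
$$dd^c\psi\ge C^{-1}\Big(|y_1|^{2\delta-2}i\,dy_1\wedge d\bar y_1+\sum_{j\ge2}i\,dy_j\wedge d\bar y_j\Big),$$
so $|\Pi|^2_{dd^c\psi}\ge C^{-1}|y_1|^{2w(\Pi)+2\delta}$.

Let $s\to\infty$ and then $R\to\infty$ in (7). We find that $|y_1|^{2x-2}$ is integrable, where
$$x=w(\Pi)+a(w)-N(w)+(t-1)\beta(w)+O(\delta).$$
Thus $x>0$. Letting $\delta\to0$ completes the proof. ∎

## 6 Structure of general systems

Theorem 1 controls $\Pi$ along the divisors that define an adjoint ring, up to the error made in replacing $\beta$ by a mobile function. We now choose a filtration with enough room to absorb this error.

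**Theorem 2.** *For every maximally superintegrable system there are polynomial constants of the motion $F_1=\mathcal H,F_2,\dots,F_r$ and polynomials $P_{ij}$ such that*
$$\{F_i,F_j\}=P_{ij}(F_1,\dots,F_r),$$
*and every polynomial constant of the motion is a rational function of $F_1,\dots,F_r$. In particular, $2n-1$ of the $F_i$ are functionally independent.*

*Proof. Step 1: the filtration.* Fix an adapted model $Y_0$ and write $|w|=|w|_{Y_0}$. Let $[W_0]$ be very ample on $Y_0$, with $W_0\subset A$. Multiply $W_0$ by a nonzero section of $K_{Y_0}+k[W_0]$ for some large $k$. The resulting space $W$ gives a very ample divisor $L=[W]$ such that, for some integer $d_1$,
$$L\le0\text{ on }\mathcal S,\qquad L(w)\le a(w)-|w|+d_1b(w)\text{ for all }w.$$

Fix an integer $t\ge2$ with $K_{Y_0}+tL/d_1$ ample. Fix an integer $d_2\ge d_1$ with $tL/d_2\ge-1/2$ on $\mathcal S$. Put $\lambda=1/(6d_2)$ and
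$$\mathcal T_\lambda=\{w:\ m(w)\ge b(w)-\lambda|w|\}.$$
This set contains $\nu$ and $\mathcal S'$ and is disjoint from $\mathcal S$. On it choose rational numbers $\rho(w)$ with
$$b(w)-3\lambda|w|\le\rho(w)\le b(w)-2\lambda|w|. \tag{8}$$
On $\mathcal T_\lambda$ we then have
$$\rho\le m,\qquad a+\rho\le-\lambda|w|,\qquad L\le d_1b-|w|/2. \tag{9}$$
So each finite $\mathcal T\subset\mathcal T_\lambda$ containing $\nu$ and $\mathcal S'$ defines an admissible $(B_d)$, with $W\subset B_{d_1}\cap B_{d_2}$.

Lemma 2 gives $\beta\le[B_d]/d+C|w|/d$, with $C$ independent of $\mathcal T$. Fix a large $d$ with $C/d\le\lambda$, and choose $\mathcal T$ so that $\dim B_d$ is minimal. Then $[B_d]\le d\rho$ on all of $\mathcal T_\lambda$, and hence
$$\beta\le b-\lambda|w|\quad\text{on }\mathcal T_\lambda. \tag{10}$$

*Step 2: a finitely generated ring.* Put $\delta=\lambda/(12t)$. By Lemma 2 there is a mobile $M\le\beta$ with
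$$M\ge\max(L/d_1,L/d_2),\qquad t(\beta-M)\le\delta|w|.$$
Take a model $Y\to Y_0$ on which $M$ and the places of $\mathcal T$ are divisors. Let $D$ be the sum of its prime divisors outside $\mathcal S$. We may assume that $D\cup\operatorname{supp}M$ has simple normal crossings. Put
$$H=\sum_{E\subset D}(a-\delta+tM)(E)\,E=K_Y+\Delta+tM,\qquad\Delta=(1-\delta)D-\sum_{u\in\mathcal S}tM(u)\,u.$$
The coefficients of $\Delta$ lie in $[0,1)$, and $H$ is big. By (R1), the graded ring with components
$$R_d=H^0\big(Y,\lfloor dH/(t-1)\rfloor\big)$$
is finitely generated.

Hence $N=\sup_d[R_d]/d$ is attained for sufficiently divisible $d$, and is mobile. Since $(Y,\Delta)$ is log canonical, $(t-1)N\le H\le a+tM$. Also $N\le0$ on $\mathcal S$. So Theorem 1 applies to $(t-1)N$. In particular $N\le\beta$ and $R_d\subset A$.

*Step 3: the bracket.* Call a component $E$ of $D$ *active* if $(t-1)N(E)=H(E)$. At an active component, Theorem 1 gives
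$$m(E)\ge-\delta+tM(E)-(t-1)\beta(E)\ge\beta(E)-2\delta|E|. \tag{11}$$
It follows that $(b-\beta)(E)\ge\lambda|E|/2$. Indeed, otherwise (11) would put $E$ in $\mathcal T_\lambda$, contradicting (10).

On $\mathcal T$, (9) gives
$$N\le\frac{a+t\rho}{t-1}\le\rho-\frac{\lambda|w|}{t-1}.$$
With $\kappa=1/(3t)$, this and (8) imply $(1-\kappa)N+\kappa b\le\rho$ on $\mathcal T$. Applying (3) to $(1-\kappa)N+\kappa[A_d]/d$ for every $d$, we get $(1-\kappa)N+\kappa b\le\beta$ everywhere. At an active component, therefore,
$$\beta-N\ge\kappa(b-N)\ge\kappa(b-\beta)\ge2\delta|E|.$$
Comparison with (11) gives $E(\Pi)\ge N(E)$.

Now let $F=\{f,f'\}\ne0$ with $f\in R_d$ and $f'\in R_{d'}$, and put $k=d+d'-1$. Then $F\in A$, and by (2) we have $-E(F)\le kN(E)$ at all active components.

Choose $f_0\in R_{d_0}$ with $-E(f_0)=d_0N(E)$ for every $E\subset D$; a general element of sufficiently divisible degree will do. At inactive components $N<H/(t-1)$, so $Ff_0^j\in R_{k+jd_0}$ for large $j$. By the definition of $N$, this forces $-E(F)\le kN(E)$ for every $E\subset D$. We have proved that
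$$\{R_d,R_{d'}\}\subset R_{d+d'-1}.$$

Take for $F_2,\dots,F_r$ a finite set of homogeneous generators of $\bigoplus R_d$. They close polynomially. They generate $\mathbb K$ because $H$ is big. ∎

## 7 Structure of confining systems

We turn to the full algebra $A$. Call $f\in A$ *nilpotent* if each element of $A$ is annihilated by some power of $\{f,\cdot\}$.

**Theorem 3.** *For every maximally superintegrable system at least one of the following holds.*

(i) *There is a nonzero polynomial $c$ such that $A[1/c(\mathcal H)]$ is finitely generated, with rational Gorenstein singularities. For all but finitely many $e\in\mathbb C$, $\operatorname{Spec}A/(\mathcal H-e)$ is an irreducible variety of dimension $2n-2$ with symplectic singularities and finitely many symplectic leaves.*

(ii) *$A$ contains a noncentral nilpotent element, which can be taken real if $\mathcal H$ is real.*

*Proof.* We use the basic filtration, so $\beta=b$. Fix an adapted model $Y_0$ and a mobile $L_1\le b$ that is ample on $Y_0$. Write $|w|=|w|_{Y_0}$. Fix an integer $t_0\ge1$ with $K_{Y_0}+t_0L_1$ ample, and put $\delta=1/(5t_0)$.

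By Lemma 2 choose $M=[A_d]/d$ with $\mathcal H\in A_d$, $M\ge L_1$ and $t_0(b-M)\le\delta|w|$. Take a model $Y\to Y_0$ on which $M$ is a divisor and the sum $D$ of the prime divisors outside $\mathcal S$ has simple normal crossings. The divisor $M$ is effective and supported on $D$. Put
$$H_t=K_Y+(1-\delta)D+tM=\sum_{E\subset D}(a-\delta+tM)(E)\,E.$$

*Step 1: an extremal constant.* Let $\tau$ be the least $t$ for which $H_t$ is pseudoeffective. Then $\tau\le t_0$. A section of a multiple of $H_1$ would be an element of $A$ of negative order, since $a(\nu)\le-1$. So $H_1$ is not big, and $\tau\ge1$.

By (R1), $H_\tau+\sum r_i\operatorname{div}f_i\ge0$ for some $f_i\in\mathbb K$ and real $r_i$. The inequalities $H_t+\sum r_i\operatorname{div}f_i\ge0$ define a rational polyhedron in the variables $(t,r_i)$, on which the minimum of $t$ is $\tau$. Hence $\tau$ is rational, and some multiple $kH_\tau$ has a nonzero section $f$.

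All log discrepancies of $(Y,(1-\delta)D)$ are at least $\delta$. So the sections of $kH_\tau$ are exactly the $f\in\mathbb K$ with
$$w(f)\ge0\quad(w\in\mathcal S),\qquad -w(f)\le k(a-\delta+\tau M)(w)\quad(w\notin\mathcal S). \tag{12}$$
In particular $f\in A$. If $\mathcal H$ is real, these conditions are invariant under complex conjugation, and we choose $f$ real.

*Step 2: $f$ is nilpotent.* The class $H_\tau$ lies on the boundary of the pseudoeffective cone. So there is a curve class $\gamma\ne0$ that is nonnegative on this cone and satisfies $H_\tau\cdot\gamma=0$. Since $M$ is big, $M\cdot\gamma>0$.

A component $E$ of $D$ with $E\cdot\gamma>0$ does not occur in the effective divisor $\operatorname{div}f+kH_\tau$. Theorem 1 with $N=-k^{-1}\operatorname{div}f$ therefore gives
$$E(\Pi)\ge-\delta+\tau M(E)-(\tau-1)b(E)\ge M(E)-2\delta|E|.$$

Put $Z=-\sum_{E\subset D}E(\Pi)E$ and $\Lambda=\sum_{E\subset D}|E|\,E=K_Y+D-K_{Y_0}$. We have
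$$(1-\delta)\Lambda\cdot\gamma\le(\Lambda-\delta D)\cdot\gamma=-(\tau M+K_{Y_0})\cdot\gamma\le t_0M\cdot\gamma.$$
Consequently
$$Z\cdot\gamma\le-M\cdot\gamma+2\delta\Lambda\cdot\gamma\le-\tfrac12M\cdot\gamma<0.$$

Any $F\in A$ is a section of $lD$ for some $l$. By (2), its $j$-fold bracket with $f$ is a section of $lD+j(kH_\tau+Z)$. For large $j$ this divisor is negative on $\gamma$, so the bracket vanishes. If $f$ is not central, we have (ii).

*Step 3: the central case.* Suppose that $f=c(\mathcal H)$. Let $Y^\circ$ be the complement in $Y$ of $\operatorname{supp}M$ and the zeros of $f$. It is projective and birational over $\operatorname{Spec}\mathbb C[A_d,1/f]$. By (12), every place centered on $Y^\circ$ has $a\ge\delta$, hence $a\ge1$.

So $K_{Y^\circ}+\frac12D$ is effective, with support exactly $D\cap Y^\circ$. Its section ring is finitely generated by (R1). The union of its graded pieces, taken inside $\mathbb K$, is $\mathcal O(Y^\circ\setminus D)$. This ring is therefore finitely generated.

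The prime divisors of $Y^\circ\setminus D$ are the $u\in\mathcal S$ with $u(f)=0$, and (12) shows that $u(f)>0$ for $u\in\mathcal S'$. Hence $\mathcal O(Y^\circ\setminus D)=A[1/f]$.

The variety $X=\operatorname{Spec}A[1/f]$ is normal. Its prime divisors lie in $\mathcal S$, so $\Omega$ generates its canonical sheaf. Every place centered on $X$ has $a\ge1$. Thus $X$ has canonical Gorenstein singularities, and these are rational.

By Bertini's theorem the same holds for all but finitely many levels $X_e=\{\mathcal H=e\}$. General levels are irreducible, because $\mathbb C(\mathcal H)$ is algebraically closed in $\mathbb K$. At a smooth point of such a level, $X$ is smooth, $\Omega$ is a volume form and $d\mathcal H\ne0$. By (1), the bracket is nondegenerate on $X_e$ at that point. Now (R4) gives (i). ∎

**Corollary 1.** *Suppose that $\mathcal H$ is real and that one of its levels has a compact connected component. Then conclusion* (i) *of Theorem 3 holds.*

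*Proof.* Choose a compact neighborhood of the component whose boundary misses that level. Nearby levels also miss the boundary. The flow of a real $f\in A$ preserves $\mathcal H$, so the trajectories starting in some nonempty open set stay in this neighborhood for all time.

If $f$ is nilpotent, each $F\in A$ is a polynomial in time along these trajectories. Being bounded, it is constant. So $\{f,F\}=0$ on an open set, and hence everywhere. This excludes (ii). ∎

The hypothesis holds for a Riemannian kinetic energy plus a potential that has a strict local minimum or tends to $+\infty$ at the boundary of its domain. It also holds on closed Riemannian manifolds. For a geodesic flow the conditions (12) are invariant under $\mathbf p\mapsto s\mathbf p$, so $f$ can be chosen real and homogeneous. Then $c(\mathcal H)$ is a multiple of a power of $\mathcal H$, and we obtain the following.

**Corollary 2.** *A closed analytic Riemannian manifold with maximally superintegrable geodesic flow has finitely many Killing tensors such that every Killing tensor, multiplied by a suitable power of the metric, is a polynomial in them.*

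## 8 Discussion and outlook

Polynomial closure is a consequence of maximal superintegrability alone. The proofs use three properties of the constants of the motion: their number grows like $d^{2n-1}$, their bracket lowers the order, and their flows preserve the volume $\Omega$. For confining systems, the Kleinian surfaces familiar from 2D are replaced in higher dimensions by varieties with symplectic singularities.

Theorem 2 does not assert that $A$ itself is finitely generated, or that prescribed constants can be included among the $F_i$. In Corollary 1 any finite set can be included, at the price of denominators that depend only on the energy. Neither result bounds the orders of the generators, and it would be useful to have a bound in terms of $n$ and the orders of $2n-1$ independent constants.

We have treated only classical systems. The symbols of quantum symmetries need not form a Krull domain, so the quantum problem requires a further idea. It is also natural to ask whether the varieties $X_e$ of a confining system are always deformations of *conical* symplectic singularities. If so, the classification of such singularities [15] and the theory of their quantizations would bear directly on superintegrable systems.
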